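\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Superball packing upper bounds by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Sah--Sawhney--Stoner--Zhao upper
bound on the translative packing density of $\ell_p$-balls, for every $p\ge2$.
This includes the Kabatiansky--Levenshtein bound for Euclidean balls. The proof
needs no spherical harmonics, special functions or linear programming.
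\end{abstract}

\maketitle

\section{Introduction}

How much of $\RR^n$ can be covered by non-overlapping translates of a ball? When
$n$ is large, even the exponential order of the answer is unknown. This is so for
Euclidean balls, and also for \emph{superballs}, the balls of the $\ell_p$-norm
with $2<p<\infty$.

Write $B_p^n$ for the closed unit $\ell_p$-ball in $\RR^n$ and $\Delta_p(n)$ for
the supremum of the densities of packings by its translates, and put
\[
\gamma_p:=\limsup_{n\to\infty}\frac1n\log_2\Delta_p(n).
\]
Van der Corput and Schaake~\cite{CS36} showed that $\gamma_p\le-1/p$ for $p>2$,
and Kabatiansky and Levenshtein~\cite{KL78} showed that
$\gamma_2\le-0.5990\dots$. Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ20} improved
the first bound by extending the second. To state their result, set
\[
\rho=\rho(\theta):=\frac{1-\sin\theta}{2\sin\theta},
\qquad
a(\theta):=(1+\rho)\log_2(1+\rho)-\rho\log_2\rho
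\qquad(0<\theta<\pi/2).
\]

\begin{theorem}[\cite{SSSZ20}]\label{thm:main}
If $2\le p<\infty$, then
\[
\gamma_p\le\inf_{0<\theta<\pi/2}
\left(a(\theta)+\frac2p\log_2\sin\frac\theta2\right)<-\frac1p.
\]
\end{theorem}

The proof in \cite{SSSZ20} is a brief reduction to the theorem of \cite{KL78}
that a spherical code in $\RR^n$ with minimum angle $\theta$ has at most
$2^{(a(\theta)+o(1))n}$ points. That theorem, which is quoted there, carries the
difficulty. Indeed, the case $p=2$ of Theorem~\ref{thm:main} is exactly the
Kabatiansky--Levenshtein packing bound. The proofs of the code bound that we know
of depend on harmonic analysis on the sphere (see Section~\ref{sec:review}).

Here we prove Theorem~\ref{thm:main} from scratch. We keep the change of
variables and the averaging step of \cite{SSSZ20}. Our contribution is to replace
the harmonic analysis by linear algebra on the finite set of centers itself. We
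filter the functions on this set by polynomial degree, let $K$ act on the $j$th
layer as multiplication by $q^j$ for a suitable $q<1$, and estimate
$\sum_{x,y}K(x,y)^2\norm{x-y}_2^2$ in two ways.

\begin{remark}
Our aim is simplicity rather than a new bound. The exponents of \cite{KL78} were
recently lowered by OpenAI~\cite{OAI26}, and we do not recover those improvements.
\end{remark}

\section{Proof of main theorem}

\subsection{Functions on a finite set}
For a finite set $X$, give $\RR^X$ its standard inner product. Products of
functions are pointwise. The first lemma rescales a subspace of small dimension so
that none of its members is concentrated at one point. It is a weak form of the
radial isotropic position of Barthe~\cite{Bar98} and Forster~\cite{For02} (see
\cite{DKT21} for a version that allows points to be discarded), and it has a
direct proof.

\begin{lemma}\label{lem:flat}
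Let $L>0$, and let $V\subseteq\RR^X$ be a subspace with $|X|>L\dim V$. Then there
is a nonzero $w\in\RR^X$ such that
\[
L\,g(x)^2\le\norm{g}_2^2\qquad\text{for all $g\in wV$ and $x\in X$}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of $w\in[0,\infty)^X$ satisfying
\begin{equation}\label{eq:W}
L\,w(x)^2f(x)^2\le\norm{wf}_2^2+\norm{f}_2^2
\qquad\text{for all $f\in V$ and $x\in X$}.
\end{equation}
It is closed and contains $0$. Given $w\in W$, the right side of \eqref{eq:W} is
a positive definite quadratic form $Q(f)$ on $V$. Take a $Q$-orthonormal basis
$(f_i)$ and put $s(x):=\sum_if_i(x)^2$. By Cauchy--Schwarz,
$f(x)^2\le s(x)Q(f)$ for all $f\in V$. Since
\[
\sum_xw(x)^2s(x)=\sum_i\norm{wf_i}_2^2\le\dim V<|X|/L,
\]
some $x$ has $Lw(x)^2s(x)<1$. Increasing this $w(x)$ slightly therefore keeps $w$
in $W$, as the right side of \eqref{eq:W} can only grow. So $\norm{w}_2$ has no
maximum on $W$, and $W$ is unbounded. Divide \eqref{eq:W} by $\norm{w}_2^2$ and
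let $\norm{w}_2\to\infty$ in $W$. Any limit point of $w/\norm{w}_2$ has the
required property.
\end{proof}

Now let $X\subseteq\RR^n$ be finite and $w\in\RR^X$. Put $V_{-1}:=0$ and, for
$j\ge0$,
\begin{equation}\label{eq:V}
V_j:=\{w\cdot f|_X: f\in\RR[x_1,\dots,x_n],\ \deg f\le j\},
\qquad h_j:=\dim V_j-\dim V_{j-1}.
\end{equation}
The second lemma says that $h_j$ grows no faster than the number of monomials of
degree $j$. This is a classical fact about Hilbert functions, and the use of
monomial bases to prove it goes back to Macaulay~\cite{Mac27}.

\begin{lemma}\label{lem:growth}
For all $j\ge0$, we have $(j+1)h_{j+1}\le(n+j)h_j$.
\end{lemma}

\begin{proof}
Order the monomials $x^\alpha$ by degree, breaking ties lexicographically. Let
$S_j$ be the set of exponents $\alpha$ of degree $j$ for which the function
$wx^\alpha$ on $X$ is not a linear combination of the earlier functions
$wx^\beta$. Then $|S_j|=h_j$. Multiplication by $x_i$ preserves both the order and
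linear relations, so $\alpha+e_i\in S_{j+1}$ implies $\alpha\in S_j$. Hence
\[
(j+1)h_{j+1}=\sum_{i=1}^n\sum_{\beta\in S_{j+1}}\beta_i
\le\sum_{i=1}^n\sum_{\alpha\in S_j}(\alpha_i+1)=(n+j)h_j.\qedhere
\]
\end{proof}

\subsection{Separated points in the Euclidean ball}

\begin{lemma}\label{lem:code}
Let $0<\theta<\pi/2$, let $L$ be a positive integer, and put
$k:=\lceil\rho n\rceil+L$. Every finite set $X\subseteq B_2^n$ with
$|X|>L\binom{n+k}{n}$ contains distinct points $x,y$ with
\[
\norm{x-y}_2^2\le4\sin^2(\theta/2)+6/L.
\]
\end{lemma}

\begin{proof}
Let $\delta\le2$ be the minimum distance of $X$. The polynomials of degree at most
$k$ restrict to a subspace of $\RR^X$ of dimension at most $\binom{n+k}{n}$. Apply
Lemma~\ref{lem:flat} to it to obtain $w$, and delete from $X$ the points where $w$
vanishes. By interpolation, the spaces $V_j$ of \eqref{eq:V} now equal $\RR^X$ for
large $j$. So the orthogonal projections $P_j$ onto $V_j\cap V_{j-1}^\perp$, which
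have ranks $h_j$, sum to the identity.

Put $q:=\sqrt{\rho/(1+\rho)}=\sqrt{(1-\sin\theta)/(1+\sin\theta)}$, so that
$2q=(1+q^2)\cos\theta$. Define an $X\times X$ matrix
\[
K:=\sum_{j\ge0}c_jP_j,\qquad
c_j:=\begin{cases}q^j&\text{if }j\le k,\\0&\text{if }j>k.\end{cases}
\]
With $\norm{\cdot}_F$ the Frobenius norm, set
\[
T:=\norm{K}_F^2=\sum_jc_j^2h_j\ge h_0=1,
\qquad
E:=\sum_{x,y\in X}K(x,y)^2\norm{x-y}_2^2.
\]

\emph{Lower bound on $E$.} Each column of $K$ lies in $V_k$, so the choice of $w$
gives $\sum_xK(x,x)^2\le T/L$. Therefore
\begin{equation}\label{eq:lower}
E\ge\delta^2(1-1/L)T\ge(\delta^2-4/L)T.
\end{equation}

\emph{Upper bound on $E$.} Let $M_i$ be the diagonal matrix that multiplies a
function by the coordinate $x_i$. The matrix $M_iK-KM_i$ has entries
$(x_i-y_i)K(x,y)$, and its blocks are
$P_j(M_iK-KM_i)P_l=(c_l-c_j)P_jM_iP_l$. Thus
\[
E=\sum_{i=1}^n\norm{M_iK-KM_i}_F^2=\sum_{j,l}(c_j-c_l)^2m_{jl},
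\qquad\text{where }m_{jl}:=\sum_{i=1}^n\norm{P_jM_iP_l}_F^2.
\]
Since $m_{jl}=m_{lj}$ and $M_iV_l\subseteq V_{l+1}$, we have $m_{jl}=0$ whenever
$|j-l|>1$. Also
\[
\sum_lm_{jl}=\sum_{i=1}^n\tr(P_jM_i^2)=\sum_{x\in X}P_j(x,x)\norm{x}_2^2\le h_j.
\]
If $|j-l|=1$, then $(c_j-c_l)^2=(1-\cos\theta)(c_j^2+c_l^2)$ by the choice of $q$,
except when $\{j,l\}=\{k,k+1\}$, in which case $(c_j-c_l)^2=c_k^2$. It follows
that
\[
E\le(1-\cos\theta)\sum_{j,l}(c_j^2+c_l^2)m_{jl}+2c_k^2m_{k,k+1}
\le2(1-\cos\theta)T+2q^{2k}h_k.
\]
For $j\ge\rho n$ we have $q^2(n+j)\le j$, so $q^2h_{j+1}\le h_j$ by
Lemma~\ref{lem:growth}. Hence each of the last $L$ terms of
$T=\sum_{j=0}^kq^{2j}h_j$ is at least $q^{2k}h_k$. So $q^{2k}h_k\le T/L$, and
\begin{equation}\label{eq:upper}
E\le\bigl(4\sin^2(\theta/2)+2/L\bigr)T.
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} gives
$\delta^2\le4\sin^2(\theta/2)+6/L$.
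\end{proof}

\subsection{Passing to $\ell_p$-balls}
The rest of the argument follows \cite{SSSZ20}, whose averaging step adapts that
of Cohn and Zhao~\cite{CZ14}. As Lemma~\ref{lem:code} applies to the solid ball,
no lift to a sphere is needed.

Fix $p\ge2$ and let $\varphi(t):=\sgn(t)|t|^{p/2}$. The derivative $\varphi'(t)$
is a nondecreasing function of $|t|$, so its integral over an interval of given
length is least when the interval is centered at $0$. That is,
$|\varphi(t)-\varphi(u)|\ge2|(t-u)/2|^{p/2}$. Applying $\varphi$ to each
coordinate gives the Mazur map (the $\ell_p$-twist of \cite{SSSZ20}), which
therefore satisfies
\begin{equation}\label{eq:mazur}
\norm{\varphi(x)}_2^2=\norm{x}_p^p,
\qquad
\norm{\varphi(x)-\varphi(y)}_2^2\ge4\bigl(\norm{x-y}_p/2\bigr)^p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta\in(0,\pi/2)$ and $d>\sin(\theta/2)^{2/p}$. Choose a positive integer
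$L$, independent of $n$, with $4d^p>4\sin^2(\theta/2)+6/L$. Put
$k:=\lceil\rho n\rceil+L$ and $N:=L\binom{n+k}{n}$.

In a packing by translates of $dB_p^n$, any two centers are at $\ell_p$-distance
at least $2d$. By \eqref{eq:mazur}, $\varphi$ sends the centers in $B_p^n$ to
points of $B_2^n$ whose squared Euclidean distances are at least $4d^p$. By
Lemma~\ref{lem:code}, there are at most $N$ of them. Translating the packing, we
see that $z+B_p^n$ contains at most $N$ centers for every $z$. Integrating over
$z\in[-R-1,R+1]^n$ shows that $[-R,R]^n$ contains at most $N(2R+2)^n/\vol B_p^n$
centers. Letting $R\to\infty$, we obtain
\[
\Delta_p(n)\le d^nN.
\]
Since $k/n\to\rho$, Stirling's formula gives $\frac1n\log_2N\to a(\theta)$, and so
$\gamma_p\le a(\theta)+\log_2d$. Letting $d$ decrease to $\sin(\theta/2)^{2/p}$
proves the first inequality.

For the second, take $\theta=\pi/2-\eta$ with $\eta\to0^+$. Then $\rho=O(\eta^2)$,
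so $a(\theta)=O(\eta^2\log(1/\eta))$, while $\sin^2(\theta/2)=(1-\sin\eta)/2$.
Hence
\[
a(\theta)+\frac2p\log_2\sin\frac\theta2
=-\frac1p+\frac1p\log_2(1-\sin\eta)+o(\eta),
\]
which is less than $-1/p$ when $\eta$ is small.
\end{proof}

\section{Remarks}

\subsection{Asymptotics}
Lemma~\ref{lem:code} also yields the spherical code bound of \cite{KL78}. Fix
$\theta\in(0,\pi/2)$, and apply the lemma with $L=\lceil\sqrt n\rceil$ and angle
$\theta-C/\sqrt n$, where $C$ is large in terms of $\theta$. Since $\rho$ and $a$
are smooth, a set of unit vectors in $\RR^n$ with pairwise angles at least
$\theta$ has size at most $2^{a(\theta)n+O_\theta(\sqrt n)}$.

\subsection{Review of other proofs}\label{sec:review}
Kabatiansky and Levenshtein~\cite{KL78} start from Delsarte's linear programming
inequality, which rests on the addition formula for spherical harmonics. They
build a feasible polynomial from the Christoffel--Darboux kernel, check that its
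Gegenbauer coefficients are nonnegative, and find the asymptotics of the largest
zeros of Gegenbauer polynomials.

The simplest earlier proof that we know, and the closest to ours, is the spectral
proof of Barg and Nogin~\cite{BN06}, which follows ideas of Bachoc. It replaces
the analysis of zeros by an estimate for the top eigenvalue of a tridiagonal
matrix. It still needs the positivity properties of the Gegenbauer polynomials,
their norms, and the coefficients of their three-term recurrence. The vanishing of
$m_{jl}$ for $|j-l|>1$ is our counterpart of that recurrence. Because the layers
are taken on $X$ and not on the sphere, we have no estimate to transfer from the
sphere to the code, and we never compute a recurrence coefficient. The dimension
count in Lemma~\ref{lem:growth} is enough. Using an exponentially decaying test
function to turn a growth bound into a spectral bound is a standard device, as in
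Brooks~\cite{Bro81}.

\medskip

For binary codes, the analogous bound has short proofs by Navon and
Samorodnitsky~\cite{NS09} and by Linial and Loyfer~\cite{LL23}. Alrabiah and
Guruswami~\cite{AG26} derive it, and improve it, by using a quantum measurement to
produce a random pair of codewords at small expected distance, which must then
often coincide. Our comparison of \eqref{eq:lower} and \eqref{eq:upper} has the
same shape, with $K(x,y)^2/T$ as the law of the pair.

\medskip

By attaching a subspace, in place of a vector, to each point of the sphere,
OpenAI~\cite{OAI26} lowered the exponent for spherical codes; see
Barg~\cite{Barg26} for an account of the method. The same work proves
$\gamma_2\le\frac12\log_2\frac{e}{2\pi}=-0.6044\dots$. Salmon~\cite{Sal26} then
determined the exact exponent of Delsarte's program on the sphere. These
exponents, whose proofs are considerably more involved, can be used in place of
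$a(\theta)$ in the reduction of \cite{SSSZ20}.

\end{document}
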